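\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BSect}{\operatorname{BSect}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\title[From bisectorial to sectorial operators]{Passing from bisectorial to sectorial operators by cutting the integration path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{47A60, 47B12, 47D06}
\keywords{Bisectorial operators, sectorial operators, functional calculus, scaling property, holomorphic semigroups, generalized Black--Scholes equations}

\begin{document}

\begin{abstract}
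We give a short proof of the theorem of Oliva-Maza and Warma that $g(A)$ is sectorial when $A$ is bisectorial and $g$ is a quasi-regular function with values in a sector, whose zero and infinite limits at the singular points are exactly polynomial. We cut the integration path where $|g|$ is comparable to the spectral parameter, and apply Cauchy's theorem to the resolvent alone. One argument covers all singular points and all half-widths, and no families of auxiliary holomorphic functions are needed.
\end{abstract}

\maketitle

\section{Introduction}

Bisectorial operators arise in the study of evolution equations posed on the whole real line, and sectorial operators in the study of parabolic initial value problems. It is often useful to pass from the first class to the second. The basic example is that $-A^2$ is sectorial if $A$ is bisectorial about the imaginary axis, see e.g.\ \cite{AZ}. Taking $A=-x\,d/dx$, one reaches in this way the Black--Scholes equation
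\[
u_t=x^2u_{xx}+xu_x,\qquad t,x>0,
\]
as was done in \cite{AdP}. Related results are the scaling property for fractional powers of sectorial operators \cite{Kato,AMN}, and its counterpart for generators of bounded groups \cite{BHK}.

In order to solve fractional versions of this equation, Oliva-Maza and Warma proved a general theorem of this kind, \cite[Theorem 3.10]{OW}. It says that $g(A)$ is sectorial if $A$ is bisectorial, $g$ takes its values in a sector, and $g$ behaves suitably at the (at most three) singular points of the spectrum of $A$. Our purpose is to give a simpler proof of that result, under the same hypotheses and with the same angle (see Theorem \ref{main}).

What has to be shown is that $f_\lambda(A)$ is bounded uniformly in $\lambda$, where $f_\lambda=\lambda/(\lambda-g)$. The proof in \cite{OW}, which is the only one known to us, extends the method of \cite[Proposition 5.2]{AMN}. It subtracts from $f_\lambda$ rational functions whose poles move with $\lambda$. Nine families of such functions are constructed, one for each singular point and each type of limit of $g$, and four uniform estimates are required of each family. A spectral inclusion theorem is also used.

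Let us describe our method. Suppose that $|g(z)|\sim|z-d|^\alpha$ near a singular point $d$, and put $r=|\lambda|^{1/\alpha}$. Up to a uniformly integrable error, $f_\lambda$ equals $1$ for $|z-d|<r$ and $0$ for $|z-d|>r$. We compare $f_\lambda$ with this step function. All that is left is then the integral of the resolvent itself over the part of the path where $|z-d|>r$. Estimating under the integral sign would give $\log(1/r)$, but Cauchy's theorem gives a bound independent of $r$.

Thus the simplification rests on two observations:
\begin{enumerate}
\item The truncated integrals of the resolvent are uniformly bounded. Hence the function with which we compare $f_\lambda$ need not be holomorphic, and one step function serves at every singular point.
\item The substitution $(g,\lambda)\mapsto(1/g,1/\lambda)$ changes $f_\lambda$ into $1-f_\lambda$. Hence infinite limits need no separate treatment.
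\end{enumerate}

The ingredients have precedents. The idea of comparing $f_\lambda$ with a simpler function at the scale $|\lambda|^{1/\alpha}$ comes from \cite{AMN,OW}. Moving a path onto a circular arc whose radius depends on the parameter is the classical way to bound a holomorphic semigroup, see \cite[Section II.4.a]{EN}. For sectorial operators, Batty, Gomilko and Tomilov \cite{BGT1,BGT2} obtain resolvent estimates for functions of $A$ from integral formulas that pair the two sides of a sector, under conditions on the imaginary part or on the derivative of the function. The symmetry between a function and its reciprocal also appears in \cite{BGT1}. We use none of these results.

The paper has three further sections. Section \ref{prelim} recalls the definitions and the functional calculus. Section \ref{proofsec} contains the whole proof. In Section \ref{appl} we show how the theorem yields the semigroups behind the generalized Black--Scholes equations.

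\section{Notations and preliminary facts}\label{prelim}

\subsection{Notations and definitions}
Throughout, $X$ is a complex Banach space and $R(z,A)=(z-A)^{-1}$. We put $S_\gamma=\{z\neq0:|\arg z|<\gamma\}$ for $0<\gamma<\pi$, and $S_0=(0,\infty)$. We write $u\lesssim v$ if $u\le Cv$ for a constant $C$, and $u\sim v$ if $u\lesssim v\lesssim u$.

A closed operator $B$ is \textbf{sectorial of angle} $\beta\in[0,\pi)$ if $\sigma(B)\subset\overline{S_\beta}$ and, for every $\gamma'\in(\beta,\pi)$, the operators $\lambda R(\lambda,B)$ are uniformly bounded for $\lambda\ne0$, $|\arg\lambda|\ge\gamma'$.

\begin{definition}
Let $0<\omega\le\pi/2$ and $a\ge0$. A closed operator $A$ is \textbf{bisectorial} of angle $\omega$ and half-width $a$, written $A\in\BSect(\omega,a)$, if for each $\theta\in(0,\omega)$ there is a constant $K$ such that
\begin{equation}\label{res}
z\in\rho(A)\quad\text{and}\quad\|R(z,A)\|\le K/s\qquad\text{for } z=\pm(a+se^{i\psi}),\ s>0,\ |\psi|\le\theta .
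\end{equation}
\end{definition}

Neither dense domain nor injectivity is assumed. Fix such an $A$. The set $M_A$ of \textbf{singular points} consists of those of $a,-a$ that lie in $\sigma(A)$, together with $\infty$ if $A$ is unbounded. (Nothing below changes if $\infty$ is kept in $M_A$ for bounded $A$.) For $0<\varphi<\omega$ let
\[
BS_{\varphi,a}=\CC\setminus\big((a+\overline{S_\varphi})\cup(-a-\overline{S_\varphi})\big).
\]
Our functions are defined on sets $\Omega$ obtained from $BS_{\varphi,a}$ by removing a small closed disc, contained in $\rho(A)$, around each point of $\{a,-a,\infty\}\setminus M_A$. A disc around $\infty$ means a set $\{|z|\ge R\}$. A function is identified with its restrictions to smaller sets of this form.

The integration path $\Gamma$ is the positively oriented boundary of a set of the same form, with an angle $\theta\in(\varphi,\omega)$ and slightly larger discs. Near $M_A$ it runs along the four rays $\pm(a+se^{\pm i\theta})$, $s>0$. For a small $\eta>0$ and $d\in M_A$ we define a piece $\Gamma_d$ of $\Gamma$, with a parameter $t\in(0,\eta)$, as follows:
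\begin{itemize}
\item if $d$ is finite, $t=s$, and $\Gamma_d$ is the part $t<\eta$ of the rays that start at $d$;
\item if $d=\infty$, $t=1/s$, and $\Gamma_d$ is the part $t<\eta$ of all four rays.
\end{itemize}
Thus $\Gamma_d$ has two or four branches, on which $t=|z-d|$ or $t\sim1/|z|$, respectively. In both cases \eqref{res} gives
\begin{equation}\label{haar}
\|R(z,A)\|\,|dz|\le K\,\frac{dt}{t}\qquad\text{on }\Gamma_d .
\end{equation}
The remaining part $\Gamma_*$ of $\Gamma\setminus M_A$ is a compact subset of $\Omega\cap\rho(A)$ of finite length.

\begin{definition}
Let $f$ be meromorphic on $\Omega$ and let $d\in M_A$.
\begin{enumerate}[(a)]
\item $f$ is \textbf{regular} at $d$ if it has a finite limit $f(d)$ there and, for some $\varphi<\omega$,
\[
\int_{\Gamma_d}|f(z)-f(d)|\,\frac{dt}{t}<\infty
\]
whenever the angle $\theta$ of the rays lies in $(\varphi,\pi/2)$ and $\eta$ is small.
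\item $f$ is \textbf{quasi-regular} at $d$ if $f$ or $1/f$ is regular at $d$.
\item $f$ tends to $0$ \textbf{exactly polynomially} at $d$ if, for some $\alpha>0$, one has $|f(z)|\sim|z-d|^\alpha$ near $d$ (read $|z|^{-\alpha}$ if $d=\infty$). It tends to $\infty$ exactly polynomially if $1/f$ tends to $0$ in this way.
\end{enumerate}
\end{definition}

\subsection{The natural functional calculus (NFC)}
We recall how $g(A)$ is defined. Let $\cE_0$ consist of the bounded holomorphic functions on some $\Omega$ that are regular, with limit $0$, at each point of $M_A$. For $f\in\cE_0$ set
\[
f(A)=\frac1{2\pi i}\int_\Gamma f(z)R(z,A)\,dz .
\]
Fix $b>a$, and let $\cP$ be the span of $1$, $(b-z)^{-1}$ and $(b+z)^{-1}$. To these functions we assign $I$, $(b-A)^{-1}$ and $(b+A)^{-1}$. By the usual application of Cauchy's theorem and the resolvent identity, these rules define an algebra homomorphism $f\mapsto f(A)$ from $\cE=\cE_0+\cP$ into $\mathcal L(X)$, independent of $\Gamma$; compare \cite[Sections 2.3 and 2.5]{Haase}.

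A meromorphic function $g$ belongs to $\mathcal M_A$ if it has a \textbf{regularizer}, that is, a function $e\in\cE$ such that $eg\in\cE$ and $e(A)$ is injective. Then
\[
g(A)=e(A)^{-1}(eg)(A)
\]
is a closed operator which does not depend on $e$ \cite[Section 1.2]{Haase}. For each possible set $M_A$, the primary algebra used in \cite{OW} is contained in $\cE$, so our notation covers all the calculi considered there and gives the same operator $g(A)$.

Besides these definitions we need only the following standard fact.

\begin{lemma}\label{inverse}
If $g\in\mathcal M_A$, $\lambda\in\CC$ and $h=1/(\lambda-g)\in\cE$, then $\lambda\in\rho(g(A))$ and $R(\lambda,g(A))=h(A)$.
\end{lemma}

\begin{proof}
Let $e$ be a regularizer of $g$ and $k=e(\lambda-g)\in\cE$, so that $\lambda-g(A)=e(A)^{-1}k(A)$. From $k(A)h(A)=e(A)$ we get $(\lambda-g(A))h(A)=I$. For $x$ in the domain of $g(A)$ we have $e(A)h(A)(\lambda-g(A))x=h(A)k(A)x=e(A)x$, and $e(A)$ is injective.
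\end{proof}

\section{The passage from bisectorial to sectorial operators}\label{proofsec}

We begin with two lemmas. The first says that only the pieces $\Gamma_d$ matter for the size of $f(A)$.

\begin{lemma}\label{local}
Let $f$ be bounded and holomorphic on $\Omega$, and regular at each point of $M_A$. Then $f\in\cE$ and, with a constant depending only on $A$, $\Omega$, $\Gamma$ and $\eta$,
\[
\|f(A)\|\lesssim\|f\|_\infty+\sum_{d\in M_A}\Big\|\int_{\Gamma_d}\big(f(z)-f(d)\big)R(z,A)\,dz\Big\| .
\]
\end{lemma}

\begin{proof}
The elements of $\cP$ are the quotients $q(z)/(b^2-z^2)$ with $q$ a polynomial of degree at most $2$. So for each $d\in M_A$ we can fix $p_d\in\cP$ equal to $1$ at $d$ and to $0$ at the other points of $M_A$. Put $p=\sum_d f(d)p_d$. Since every $p_d$ is holomorphic at $a$, $-a$ and $\infty$,
\[
\|p(A)\|+\|p\|_\infty\lesssim\|f\|_\infty,\qquad |p(z)-f(d)|\lesssim t\,\|f\|_\infty\quad\text{on }\Gamma_d .
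\]
Hence $f-p\in\cE_0$, and
\[
f(A)=p(A)+\frac1{2\pi i}\int_{\Gamma_*}(f-p)(z)R(z,A)\,dz+\frac1{2\pi i}\sum_{d\in M_A}\int_{\Gamma_d}(f-p)(z)R(z,A)\,dz .
\]
The first two terms have norm $\lesssim\|f\|_\infty$. By \eqref{haar}, so does the error made by replacing $p(z)$ with $f(d)$ in the integral over $\Gamma_d$.
\end{proof}

The second lemma is the cancellation on which the proof rests.

\begin{lemma}\label{cancel}
For all $d\in M_A$ and $r>0$,
\[
\Big\|\int_{\Gamma_d\cap\{t>r\}}R(z,A)\,dz\Big\|\le8\theta K .
\]
\end{lemma}

\begin{proof}
If it is not empty, the path consists of the straight sides of one or both of the annular sectors
\[
\pm\{a+se^{i\psi}:s_1\le s\le s_2,\ |\psi|\le\theta\},
\]
for some $0<s_1<s_2<\infty$. In each sector one straight side is run inwards and the other outwards. These sectors lie in $\rho(A)$, so by Cauchy's theorem we may integrate over their circular sides instead. There are at most four of these, and by \eqref{res} each contributes at most $2\theta s_j\cdot K/s_j=2\theta K$.
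\end{proof}

We can now prove the theorem of Oliva-Maza and Warma.

\begin{theorem}\label{main}
Let $A\in\BSect(\omega,a)$, where $0<\omega\le\pi/2$ and $a\ge0$. Let $\beta\in[0,\pi)$, and suppose that $g\in\mathcal M_A$ has the following properties:
\begin{enumerate}[\rm(a)]
\item for each $\gamma\in(\beta,\pi)$ there is $\varphi\in(0,\omega)$ such that the values of $g$ on $BS_{\varphi,a}$ lie in $\overline{S_\gamma}\cup\{\infty\}$;
\item $g$ is quasi-regular at each point of $M_A$;
\item at each point of $M_A$ where $g$ tends to $0$ or to $\infty$, it does so exactly polynomially.
\end{enumerate}
Then $g(A)$ is sectorial of angle $\beta$.
\end{theorem}

\begin{proof}
Fix $\beta<\gamma<\gamma'<\pi$. Choose $\Omega$ with $g(\Omega)\subset\overline{S_\gamma}\cup\{\infty\}$, and $\Gamma$ and $\eta$ such that the estimates in (b) and (c) hold on each $\Gamma_d$. Let $\lambda\ne0$ with $|\arg\lambda|\ge\gamma'$. No constant below depends on $\lambda$. The angle between $\lambda$ and $\overline{S_\gamma}$ is at least $\gamma'-\gamma$, so
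\begin{equation}\label{angle}
|\lambda-w|\ge\sin\Big(\frac{\gamma'-\gamma}2\Big)\,\big(|\lambda|+|w|\big),\qquad w\in\overline{S_\gamma}.
\end{equation}
Therefore $f_\lambda=\lambda/(\lambda-g)$ is holomorphic on $\Omega$ and $\|f_\lambda\|_\infty\lesssim1$. We claim that $f_\lambda$ is regular at each $d\in M_A$, and that
\begin{equation}\label{claim}
\Big\|\int_{\Gamma_d}\big(f_\lambda(z)-f_\lambda(d)\big)R(z,A)\,dz\Big\|\lesssim1 .
\end{equation}
Granting this, Lemmas \ref{local} and \ref{inverse} show that $\lambda\in\rho(g(A))$ and $\|\lambda R(\lambda,g(A))\|=\|f_\lambda(A)\|\lesssim1$. As $\gamma'\in(\beta,\pi)$ is arbitrary, the theorem follows.

The claim involves only the values of $g$ near $d$. Replacing $(g,\lambda)$ by $(1/g,1/\lambda)$ preserves the conditions on their arguments and hypothesis (c), and it changes $f_\lambda$ into $1-f_\lambda$. So by (b) we may assume that $g$ is regular at $d$, with limit $c\in\overline{S_\gamma}$. By \eqref{angle},
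\begin{equation}\label{diff}
|f_\lambda-f_\lambda(d)|=\frac{|\lambda|\,|g-c|}{|\lambda-g|\,|\lambda-c|}\lesssim\frac{|g-c|}{|\lambda|+|c|}.
\end{equation}
Thus $f_\lambda$ is regular at $d$. If $c\ne0$, the right-hand side is at most $|g-c|/|c|$, and \eqref{claim} follows from \eqref{haar} and the regularity of $g$.

If $c=0$, then $f_\lambda(d)=1$, and by (c) there is $\alpha>0$ with $|g|\sim t^\alpha$ on $\Gamma_d$. Put $r=|\lambda|^{1/\alpha}$. By \eqref{diff} and \eqref{angle},
\begin{equation}\label{step}
|f_\lambda-1|\lesssim\frac{|g|}{|\lambda|}\lesssim\Big(\frac tr\Big)^{\alpha},\qquad
|f_\lambda|\lesssim\frac{|\lambda|}{|g|}\lesssim\Big(\frac rt\Big)^{\alpha}\qquad\text{on }\Gamma_d .
\end{equation}
Cutting $\Gamma_d$ at $t=r$, we write the integral in \eqref{claim} as
\[
\int_{\Gamma_d\cap\{t\le r\}}(f_\lambda(z)-1)R(z,A)\,dz+\int_{\Gamma_d\cap\{t>r\}}f_\lambda(z)R(z,A)\,dz-\int_{\Gamma_d\cap\{t>r\}}R(z,A)\,dz .
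\]
The last term is bounded by Lemma \ref{cancel}. By \eqref{haar} and \eqref{step}, the first two are bounded by a constant times
\[
\int_0^r\Big(\frac tr\Big)^{\alpha}\frac{dt}t+\int_r^\infty\Big(\frac rt\Big)^{\alpha}\frac{dt}t=\frac2\alpha .
\]
This proves \eqref{claim}, and with it the theorem.
\end{proof}

\begin{remark}
Hypothesis (c) enters only through \eqref{step}, so it can be weakened at no cost. It suffices that $|g|$ or $1/|g|$ be comparable on $\Gamma_d$ to $\phi(t)$, where $\phi$ is an increasing bijection of $(0,\infty)$ and $\phi(t)/t^\alpha$ is nondecreasing for some $\alpha>0$. One then takes $r=\phi^{-1}(|\lambda|)$. This allows logarithmic factors, as in $\phi(t)=t^2\log(e+1/t)$.
\end{remark}

\begin{remark}
The version for a sectorial operator $A$, \cite[Theorem 3.13]{OW}, has the same proof. There the possible singular points are $0$ and $\infty$, the path has two rays, $\cP$ is spanned by $1$ and $(1+z)^{-1}$, and the annular sector in Lemma \ref{cancel} is centred on the negative real axis.
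\end{remark}

\section{Holomorphic semigroups and generalized Black--Scholes equations}\label{appl}

If $B$ is sectorial of angle $\gamma<\pi/2$, then $-B$ generates a bounded holomorphic semigroup of angle $\pi/2-\gamma$, which is strongly continuous on the closure of the domain of $B$, see \cite[Section 3.4]{Haase}. Theorem \ref{main} therefore gives the following generation criterion.

\begin{corollary}\label{gen}
Let $A\in\BSect(\pi/2,a)$, and let $g$ be holomorphic on $BS_{\varphi,a}$ for some $\varphi<\pi/2$. Suppose that $g$ has finite limits at $\pm a$, that it is regular at the finite points of $M_A$, and that
\[
g(z)=C_\pm(\mp iz)^\nu(1+o(1))\qquad\text{as } z\to\infty,\ \pm\operatorname{Im}z>0,
\]
where $\nu>0$, $C_\pm\neq0$ and $|\arg C_\pm|\le\beta<\pi/2$. Then $-g(A)$ generates an exponentially bounded holomorphic semigroup of angle $\pi/2-\beta$.
\end{corollary}

\begin{proof}
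The function $(b-z)^{-m}$, with an integer $m>\nu$, is a regularizer of $g$. Given $\gamma\in(\beta,\pi/2)$, choose $\varphi'\in(\varphi,\pi/2)$ with $\beta+\nu(\pi/2-\varphi')<\gamma$. Then $g(z)\in S_\gamma$ for all large $z\in BS_{\varphi',a}$, and $g$ is bounded on the rest of $BS_{\varphi',a}$. So for large $\kappa>0$ the function $\kappa+g$ maps $BS_{\varphi',a}$ into $1+S_\gamma$. Its limits at $\pm a$ are finite and nonzero, and $|\kappa+g(z)|\sim|z|^\nu$ near $\infty$. By Theorem \ref{main}, $\kappa+g(A)$ is sectorial of angle $\gamma$. Since $\gamma\in(\beta,\pi/2)$ is arbitrary, the assertion follows.
\end{proof}

Let now $J=-x\,d/dx$ act on an $(L^1-L^\infty)$-interpolation space over $(0,\infty)$. It generates the dilation group, whose norm at time $\tau$ is $\lesssim\max\{1,e^\tau\}$ (see \cite{AdP}), so $J-\frac12\in\BSect(\pi/2,1/2)$. For $\alpha>0$ put $w(z)=1/(\alpha\mathbb B(z,\alpha))$, where $\mathbb B$ is the Beta function. In \cite[Section 5]{OW}, under suitable conditions on the Boyd indices of the space, the four generalized Black--Scholes equations are written as $u_t=-g(J)u$, with $g$ one of
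\[
(-1)^nz^{2\alpha},\qquad(-1)^n\big(1-w(1-z)\big)^2,\qquad(-1)^nw(z)^2,\qquad-w(z)\big(1-w(1-z)\big).
\]
In the first three, $n$ is an integer with $|\alpha-n|<1/2$.

The function $w$ is holomorphic off $(-\infty,-\alpha]$. By Stirling's formula, $w(z)=c_\alpha z^\alpha(1+o(1))$ with $c_\alpha>0$, as $z\to\infty$ in any sector $|\arg z|\le\pi-\varepsilon$. After the shift by $\frac12$, Corollary \ref{gen} thus applies with $\nu=2\alpha$. One has $\beta=\pi|\alpha-n|$ for the first three functions and $\beta=0$ for the last. We recover the holomorphic semigroups of \cite[Propositions 5.1--5.4]{OW}, with the same angles.

\end{document}
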